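\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rk}{rk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dq}{/\!\!/}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Representation stability of all orders for ordered configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the cohomology of the ordered configuration spaces of a space $X$ is self-similar. After taking derived indecomposables with respect to all classes on fewer than $k$ points, one recovers the cohomology of the configuration spaces of $X$, with each point replaced by a labelled cluster of at least $k$ points. We deduce representation stability of every order $k$, with integer coefficients and with linear ranges that are optimal for all large $k$. No condition on cup products is needed, and closed manifolds, singular varieties and generalized configuration spaces are included. We also determine, below the critical slope, which stages of Ho's iterative procedure produce finitely generated modules.
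\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $F_m(X)$ be the space of $m$ distinct labelled points in a connected manifold $X$ of dimension $d\geq 2$. Once $m$ is large compared with $c$, every class in $H^c(F_m(X))$ is a sum of classes pulled back from fewer points~\cite{Ch,CEF}. This is representation stability. Following the discovery of secondary homological stability~\cite{GKRW}, Miller and Wilson~\cite{MW19} found a second pattern among the classes that it leaves unexplained. For non-compact $X$ and in characteristic zero, the unstable homology is finitely generated under the operation that adds two points in orbit around each other. They proposed that the pattern continues, with operators of order $k$ that add $k$ points at a time.

Ho~\cite{Ho} gave this proposal a general form. The cochains on all the $F_m(X)$ together make up a twisted commutative algebra. One divides it, in the derived sense, by the classes on one point, one degree at a time, then by the remaining classes on two points, and so on. At each stage the next classes act on what is left, and stability means that the resulting modules are finitely generated. Ho proved this for one-point classes of low degree. For operators on $k\geq2$ points he assumed the vanishing of certain cup and Massey products, which excludes all closed manifolds and all surfaces of positive genus. His paper opens by asking whether stability persists
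\begin{enumerate}
\item[(i)] in all dimensions,
\item[(ii)] in all orders,
\item[(iii)] with explicit ranges, and
\item[(iv)] when points may collide with bounded multiplicity.
\end{enumerate}

The obstacle is algebraic. The operators of order $k$ generate a twisted commutative algebra from weight $k$, and the usual proofs require such an algebra to be noetherian. Miller and Wilson relied on a theorem for $k=2$ in characteristic zero~\cite{NSS}, which gives no range. The literature has no such theorem for general $k$.

\subsection{A sample theorem}
Let $X$ be a connected oriented surface of finite type, open or closed, and take integer coefficients. Let $\A^{(1)}$ be the algebra of cochains on the spaces $F_m(X)$, and let $\A^{(k+1)}$ be the derived quotient of $\A^{(k)}$ by its $k$-point part. Write $H^c(\A^{(k)})_m$ for the cohomology on $m$ points. The \emph{operators of order $k$} form the group $E_k=H^{k-1}(\A^{(k)})_k$, which turns out to be free of rank $(k-1)!$.

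\begin{thm}\label{thm:sample}
Suppose that $k\geq 3$, or that $k=2$ and $X$ is open. Then $H^c(\A^{(k)})_m$ vanishes for $c<\frac{k-1}{k}m$. For $c<\frac{k}{k+1}m$ it is spanned, up to the action of $S_m$, by the products of $E_k$ with $H^{c-k+1}(\A^{(k)})_{m-k}$. Neither slope can be increased.
\end{thm}

For example, $E_2$ is generated by the class that links the diagonal of $X^2$. The obstruction to realizing it on $F_2(X)$ is the diagonal class, which is nonzero if $X$ is closed or has positive genus. So this operator appears only after the one-point classes have been divided out.

\subsection{The goal of this paper}
We answer (i)--(iv) for the derived quotients of Ho's procedure. Instead of proving a new noetherianity theorem, we compute these quotients. Each one is assembled from the original configuration spaces, and an operator of order $k$ acts by adding a single point that carries a label. Stability of order $k$ thereby reduces to stability of order one.

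We should be clear about the scope. Our statements concern cohomology and derived quotients by \emph{all} classes on fewer than $k$ points. The conjecture of~\cite[\S3.6]{MW19} concerns homology and ordinary quotients by fewer classes, and we make no claim about it. We work with topological spaces and leave aside the $\ell$-adic setting of~\cite{Ho}.

\subsection{Relation to other work}
The tower of quotients is a chain-level, integral version of the one in~\cite[\S5.6]{Ho}. Higher order operators were also studied by Bibby and Gadish~\cite{BG}, whose higher stability theorems assume that $X$ is $i$-acyclic. For manifolds, the order one ranges that we use are known~\cite{CEF,MW20}. We reprove them in \S\ref{subsec:one} in order to cover singular spaces.

Our main observation is the Koszul dual of a classical fact: subalgebras of free Lie algebras are free, with generators given by Lazard elimination~\cite{Re}. We prove the integral form we need by Golod's argument~\cite{Go}. Forgetting symmetric group actions while keeping the tensor product is the device of~\cite{DK}. The link between configuration spaces and higher Hochschild homology~\cite{Pi} is developed in~\cite{Ho17,GH}, and an integral model for generalized configuration spaces appears in~\cite{Pe}. The ranks $\binom{w-1}{n-1}$ below already occur in the work of Björner and Welker~\cite{BW}.

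\subsection{An outline of the results}
Let $\Lambda$ be a principal ideal domain. Let $X$ be a space of dimension at most $d$ whose one-point compactification is a finite complex, where $d\geq 2$. As in~\cite{Ho}, cohomology means Borel--Moore homology indexed by codimension. Let $\A_n$ be the algebra of cochains on the spaces of labelled points in $X$, no $n$ of which coincide, and let $\A_n^{(k)}$ be its tower of derived quotients. Put
\begin{equation}\label{eq:sigma}
\delta=d-n+1,\qquad \sigma_w=(d-1)w-\delta .
\end{equation}
For $n=2$ we have $\sigma_w=(d-1)(w-1)$. The tower is constant for $2\leq k\leq n$, so we take $k\geq n$.

\begin{thm}[Theorem~\ref{thm:self}]
There are graded free $\Lambda$-modules $U(w)$, which vanish for $w<k$ and do not depend on $X$, and multiplicative isomorphisms
\[
H^*(\A_n^{(k)})(S)\cong\bigoplus_{\pi}H^*(F_\pi(X))\otimes\bigotimes_{\beta\in\pi}U(|\beta|).
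\]
Here $\pi$ runs over the partitions of the finite set $S$, and $F_\pi(X)$ has one point for each block $\beta$. A homogeneous element of $U(w)$ raises the degree by at least $\sigma_w$. The isomorphisms are equivariant if $\Q\subset\Lambda$.
\end{thm}

\begin{thm}[Theorem~\ref{thm:main}]
Let $X$ be a connected oriented $d$-manifold or an irreducible complex variety of real dimension $d$, and let $n\leq d$. For each $i$, the groups $H^c(\A_n^{(k)})_m$ on the line $kc-\sigma_km=i$ form a finitely generated module over the operators $E_k=H^{\sigma_k}(\A_n^{(k)})_k$. It is generated in weights $m\leq\rho i$ and presented in weights $m\leq\rho i+k$, for an explicit $\rho\leq\max(4,(k+1)/\delta)$. The constant $(k+1)/\delta$ cannot be lowered. If $X$ is not compact, the module is free after forgetting the symmetric group actions.
\end{thm}

Ho's procedure also has intermediate stages. At stage $(k,e)$ the operators are the $k$-point classes of degree $\sigma_k+e$. Finite generation was known for $k=1$.

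\begin{thm}[Theorem~\ref{thm:stages}]
Let $\Lambda$ be a field, and suppose $H^0(X)\neq0$ and $0\leq e<\delta$. The modules at stage $(k,e)$ are all finitely generated if and only if $(k+1)e<\delta$.
\end{thm}

\subsection{An outline of the paper}
In \S\ref{sec:prelim} we fix a chain model and define the tower. In \S\ref{sec:trunc} we compute the tower of a truncated polynomial algebra. In \S\ref{sec:fact} we transport this computation to $X$ by factorization homology. The stability theorems are proved in \S\ref{sec:stab}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Twisted commutative algebras}
Complexes of $\Lambda$-modules are graded homologically. We call a complex \emph{finite} if it is bounded and its terms are free of finite rank. A quasi-isomorphism of finite complexes is a homotopy equivalence, so tensor products preserve such maps.

A \emph{species} $M$ is a functor from finite sets and bijections to complexes. The \emph{weight} of $M(S)$ is $|S|$, and $M_w$ denotes the part of weight $w$. The tensor product is
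\[
(M\otimes N)(S)=\bigoplus_{S=I\sqcup J}M(I)\otimes N(J).
\]
An \emph{ordered species} is a functor on finite totally ordered sets and order-preserving bijections, that is, a sequence of complexes. The same formula makes ordered species a symmetric monoidal category, and the forgetful functor is symmetric monoidal. All constructions below apply in both settings and commute with forgetting.

By an \emph{algebra} we mean a commutative dg algebra $B$ in species such that $B(\emptyset)=\Lambda$ and each $B(S)$ is finite. We write $B_+$ for its part of positive weight. \emph{Ordered algebras} are defined in the same way, and $\simeq$ denotes a zigzag of quasi-isomorphisms. If $P(\emptyset)=0$, the free algebra on $P$ is
\[
\Sym(P)(S)=\bigoplus_{\pi\vdash S}P(\pi),\qquad P(\pi)=\bigotimes_{\beta\in\pi}P(\beta),
\]
where $\pi$ runs over the partitions of $S$. No coinvariants occur in this formula, which is why strict algebras suffice over $\Z$. We let $V$ denote $\Lambda$ placed in weight one and homological degree zero.

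For a species $M$ and a (possibly ordered) species $U$ with $U(\emptyset)=0$, put
\[
(M\circ U)(S)=\bigoplus_{\pi\vdash S}M(\pi)\otimes U(\pi).
\]
Here $M$ is evaluated on the set of blocks of $\pi$. The functor $-\circ U$ is symmetric monoidal.

\subsection{Configuration spaces}
Fix $d\geq2$ and a finite pointed simplicial set $Y$ of dimension at most $d$. Let $X=|Y|\setminus\{*\}$, and let $C$ be the reduced normalized chain complex of $Y$. Complex varieties and interiors of compact triangulated manifolds all arise as such $X$.

For $n\geq2$, let $\Delta_n\subset Y^{\wedge S}$ be the locus where some $n$ coordinates agree, together with the base point. We define
\[
\A_n(S)=\widetilde C_*(Y^{\wedge S}/\Delta_n).
\]
The shuffle product, followed by the quotient map, makes $\A_n=\A_n(X)$ an algebra. Its homology is the Borel--Moore homology of the space of maps $S\to X$ whose fibres have fewer than $n$ elements. For $n=2$ this space is $F_S(X)$.

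An element of weight $m$ and homological degree $h$ is said to have \emph{degree} $dm-h$, and $H^c$ always refers to this grading. Degree is additive, the differential raises it by one, and $\A_n$ is concentrated in degrees $\geq0$. We write $H^c(F_S(X))=H^c(\A_2)(S)$. For an oriented $d$-manifold, this is ordinary cohomology, and the product is the cup product of classes pulled back from disjoint sets of points. If $d$ is odd, the identification twists the symmetric group action by the sign.

The subcomplex $\Delta_2\subset Y^{\wedge m}$ has dimension at most $d(m-1)$, so $H^0(X)^{\otimes m}$ injects into $H^0(F_m(X))$. In particular,
\begin{equation}\label{eq:top}
H^0(X)\neq0\quad\Longrightarrow\quad H^0(F_m(X))\neq0\ \text{ for all }m.
\end{equation}

\subsection{Derived indecomposables}
Let $P$ have finite values with $P(\emptyset)=0$, and let $M$ be a dg module over $\Sym P$. We set
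\[
M\dq P=M\otimes_{\Sym P}\Sym(\cone(\id_P)).
\]
As a graded object this is $M\otimes\Sym(P[1])$, with Koszul differential $\partial(sp)=p-s(\partial p)$. The algebra $\Sym(\cone(\id_P))$ is contractible in positive weights, so $M\dq P$ is a model for $M\otimes^{\mathbf L}_{\Sym P}\Lambda$. If $M$ is an algebra receiving a map from $P$, then $M\dq P$ is an algebra.

Filtering by the number of factors from $P[1]$ shows that $M\dq P$ is invariant under compatible quasi-isomorphisms of $M$ and $P$. We use this without further comment.

\begin{lem}\label{lem:cells}
The module $M$ is quasi-isomorphic to a dg $\Sym P$-module with an increasing filtration, finite in each weight, whose graded pieces are $\Sym(P)\otimes(M\dq P)_w$ for $w\geq0$.
\end{lem}
\begin{proof}
Put $R=\Sym P$. Let $p\in P$ act on $R\otimes M$ by $1\otimes p-p\otimes1$, and let $M'=(R\otimes M)\dq P$. This is an $R$-module through the first factor, and multiplication gives an $R$-linear map $M'\to M$. The algebra $R\otimes R$ is free on the elements $1\otimes p-p\otimes 1$ and $1\otimes p$. Hence $M'\cong\Sym(\cone(\id_P))\otimes M$, and the map is a quasi-isomorphism.

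Now filter $M'=R\otimes(M\otimes\Sym(P[1]))$ by the weight of the second factor. The terms $p\otimes1$ of the differential lower this weight. The remaining terms preserve it and give the differential of $R\otimes(M\dq P)$.
\end{proof}

\begin{defn}
The \emph{tower} of an algebra $B$ is given by $B^{(1)}=B$ and $B^{(k+1)}=B^{(k)}\dq B^{(k)}_k$.
\end{defn}

Passing from $B^{(k)}$ to $B^{(k+1)}$ changes nothing in weights less than $k$ and replaces weight $k$ by the cone of an identity map. Thus $B^{(k)}$ is acyclic in weights $1,\dots,k-1$. Quasi-isomorphic algebras have quasi-isomorphic towers.

Suppose that $P$ and $M$ have zero differential, where $M$ need not be free over $\Lambda$. We write $\Tor^P_p(M)$ for the part of the homology of $M\dq P$ with $p$ factors from $P[1]$. We say that $M$ is \emph{generated in weights $\leq g$} if $\Tor_0^P(M)=M/PM$ vanishes above weight $g$. It is \emph{presented in weights $\leq g$} if $\Tor_1^P(M)$ vanishes there too. These conditions do not involve the symmetric group actions. A module of the form $\Sym(P)\otimes G$ is called \emph{free}. It has $\Tor_p^P=0$ for $p>0$.

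\subsection{$\FI$-modules}\label{subsec:FI}
Let $P$ have rank $r$ and lie in weight one and in a single homological degree. Then $\Sym P$-modules are $\FI_r$-modules, after twisting by the sign representation if that degree is odd. For $r=1$ they are $\FI$-modules, and $\Tor_p^P$ is $\FI$-homology~\cite[Proposition 5.10]{CE}. We use three published results.
\begin{enumerate}
\item[(F1)] If $r=1$, and $\Tor_0^P(M)$ and $\Tor_1^P(M)$ vanish above weights $g_0$ and $g_1$, then for $p>0$ the group $\Tor_p^P(M)$ vanishes above weight $p+g_0+g_1-1$ \cite[Theorem A]{CE}.
\item[(F2)] Over a field, the dimensions of a finitely generated $\FI$-module are eventually given by a polynomial in the weight \cite[Theorem B]{CEFN}.
\item[(F3)] Over a field, submodules of finitely generated $\FI_r$-modules are finitely generated \cite[\S7.1]{SS}.
\end{enumerate}

The \emph{shift} $T\mapsto M(T\sqcup T')$ of an $\FI$-module is exact in $M$. It takes a free module generated in weights $\leq g$ to another such module. Applying it to a presentation by free modules, we see that shifting preserves bounds on the weights of generation and presentation.

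\section{Truncated polynomial algebras}\label{sec:trunc}

For a graded species $U$ with $U(\emptyset)=0$, let $\Lambda\oplus U$ be the algebra with zero differential in which $U\cdot U=0$. We show that the tower of a truncated polynomial algebra consists of such algebras from the second term on.

\subsection{Dividing by generators}

\begin{lem}\label{lem:golod}
Let $P$ and $N$ be ordered species with finite values and zero differential, vanishing on $\emptyset$. Let $r\geq2$, and let $B=\Sym(P)/(P)^r\oplus N$, with $B_+\cdot N=0$. Put $K^a=\Sym^a(P)\otimes\Sym(P[1])$. Then
\[
U=\bigl(K^{r-1}/\partial K^{r-2}\bigr)\oplus\bigl(N\otimes\Sym(P[1])\bigr)
\]
has free values, and there is a quasi-isomorphism of ordered algebras $\Lambda\oplus U\to B\dq P$. If $P$ and $N$ are species and $\Q\subset\Lambda$, it can be chosen equivariant.
\end{lem}
\begin{proof}
The complex $K=\bigoplus_aK^a=\Sym(\cone(\id_P))$ is acyclic in positive weights, and its differential raises $a$ by one. So the homology of $K/K^{\geq r}$ in positive weights is $K^{r-1}/\partial K^{r-2}$. This embeds in $K^r$ and is therefore free. As a complex,
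\[
B\dq P=K/K^{\geq r}\oplus\bigl(N\otimes\Sym(P[1])\bigr),
\]
and the second summand has zero differential. Thus $U$ is the homology of $(B\dq P)_+$.

The subspace $J=K^{r-1}\oplus(N\otimes\Sym(P[1]))$ of $B\dq P$ consists of cycles and surjects onto $U$. Moreover $J\cdot J=0$, because $2(r-1)\geq r$ and $B_+\cdot N=0$. Any graded section $U\to J$ therefore defines the required algebra map. A section exists because $U$ is free, and it can be averaged over the symmetric groups when $\Q\subset\Lambda$.
\end{proof}

\subsection{The labels}
Let $B_n=\Sym(V)/(V)^n$. For an element $u$ of weight $w$ and homological degree $h$, we define its \emph{offset} to be
\[
|u|=d(w-1)-h.
\]
Recall $\delta$ and $\sigma_w$ from~\eqref{eq:sigma}.

\begin{prop}\label{prop:labels}
For each $k\geq n$ there is an equivalence of ordered algebras $B_n^{(k)}\simeq\Lambda\oplus U^{(k)}$, equivariant if $\Q\subset\Lambda$. The values of $U^{(k)}$ are finite, and the following hold.
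\begin{enumerate}
\item[(a)] $U^{(k)}$ vanishes in weights less than $k$.
\item[(b)] For $w\geq k$, homogeneous elements of $U^{(k)}(w)$ have offset at least $\sigma_w$, and this value occurs.
\item[(c)] If $n>2$, the part of $U^{(k)}(w)$ with offset $\sigma_w$ has rank $\binom{w-1}{n-1}$ for $w\geq k$.
\item[(d)] If $n=2$, all of $U^{(k)}(w)$ has offset $\sigma_w$, and
\[
1-\sum_w\rk U^{(k)}(w)\frac{z^w}{w!}=(1-z)\exp\Bigl(z+\frac{z^2}{2}+\dots+\frac{z^{k-1}}{k-1}\Bigr).
\]
In particular, $U^{(k)}(k)$ has rank $(k-1)!$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:golod} with $P=V$, $r=n$ and $N=0$. In weight $w>0$, the complex $K$ is exact and $K^a$ has rank $\binom wa$ and homological degree $w-a$. So $B_n^{(2)}\simeq\Lambda\oplus U^{(2)}$, where $U^{(2)}(w)$ has rank $\binom{w-1}{n-1}$ and homological degree $w-n+1$. It vanishes for $w<n$, so the tower is constant for $2\leq k\leq n$.

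Given $U^{(k)}$, apply the lemma with $r=2$, with $P=U^{(k)}_k$ and with $N$ the part of $U^{(k)}$ of weight greater than $k$. This defines $U^{(k+1)}$. Since $\partial(sp)=p$, it is the direct sum of $N$ and a module spanned by classes of products $u_0\cdot su_1\cdots su_j$, where $j\geq1$ and the $u_l$ lie in $U^{(k)}$. This proves (a) by induction.

Put $\nu(u)=w-1-h$, so that $|u|=(d-1)(w-1)+\nu(u)$. Then $|u|=\sigma_w$ exactly when $\nu(u)=n-2$, which holds on $U^{(2)}$. Counting weights and homological degrees gives
\[
\nu(u_0\cdot su_1\cdots su_j)=\nu(u_0)+\dots+\nu(u_j).
\]
By induction, $U^{(k)}$ is the direct sum of the part of $U^{(2)}$ of weight at least $k$ and a module on which $\nu\geq2(n-2)$. If $n=2$, then $\nu=0$ throughout. This proves (b), (c) and the first claim of (d).

For the formula, consider the series $\sum_w\chi(M(w))(-z)^w/w!$ of a species $M$, where $\chi$ is the Euler characteristic. It is multiplicative, and it turns $\Sym$ into $\exp$. Since $U^{(k)}(w)$ has homological degree $w-1$, the series of $B_2^{(k)}$ is the left side of the formula. Call it $f_k$. Then $f_1=1-z$ and $f_{k+1}=f_k\exp(\rk U^{(k)}(k)\,z^k/k!)$, with $U^{(1)}=V$. If the formula holds for $k$, then $f_k=\exp(-\sum_{j\geq k}z^j/j)$. So $\rk U^{(k)}(k)=(k-1)!$, and the formula follows for $k+1$.
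\end{proof}

\section{Factorization homology}\label{sec:fact}

\subsection{Construction}
Let $B$ be a (possibly ordered) algebra. For a finite pointed set $T$, let $B^{\otimes T}$ be the tensor product of copies of $B$ indexed by $T\setminus\{*\}$. This is functorial in $T$: we multiply along fibres and apply the augmentation over the base point. Explicitly,
\begin{equation}\label{eq:loday}
B^{\otimes T}(S)=\bigoplus_{f:S\to T\setminus\{*\}}\ \bigotimes_t B(f^{-1}(t)).
\end{equation}
Let $\int_XB$ be the total normalized complex of $q\mapsto B^{\otimes Y_q}$, with the shuffle product. On a nonempty set $S$ it is the sum of the terms~\eqref{eq:loday} indexed by the nondegenerate simplices $f$ of $Y^{\wedge S}$ other than the base point. There are finitely many of these, so $\int_XB$ is an algebra in our sense. Filtering by $q$ shows that $\int_X$ preserves quasi-isomorphisms.

\begin{lem}\label{lem:examples}
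There are isomorphisms of algebras $\int_XB_n\cong\A_n$ and $\int_X(\Lambda\oplus U)\cong\A_2\circ U$.
\end{lem}
\begin{proof}
For $B_n$, the term of~\eqref{eq:loday} indexed by $f$ is $\Lambda$ if all fibres of $f$ have fewer than $n$ elements, and is zero otherwise. So we obtain the reduced chains on $Y^{\wedge S}/\Delta_n$.

In general, a map $f$ is the same as a partition $\pi$ of $S$ together with an injection $\pi\to Y_q\setminus\{*\}$. For $\Lambda\oplus U$, the corresponding term is $U(\pi)$. A simplicial operator acts on it by the identity if the composite map on $\pi$ is still an injection avoiding the base point, and by zero otherwise. So the terms with a given $\pi$ form the complex $\A_2(\pi)\otimes U(\pi)$. In both cases the products on the two sides are given by the same shuffle formula.
\end{proof}

\subsection{Interaction with the tower}
The constant maps $f$ in~\eqref{eq:loday} give a natural chain map $C\otimes B_+\to\int_XB$.

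\begin{lem}\label{lem:commute}
For every chain map $P\to B_+$, there is a quasi-isomorphism of algebras
\[
\Bigl(\int_XB\Bigr)\dq(C\otimes P)\longrightarrow\int_X(B\dq P).
\]
\end{lem}
\begin{proof}
On $\int_XB$ we use the map induced by $B\to B\dq P$. We send the generator $s(y\otimes p)$ to the image of $(-1)^qy\otimes sp\in C\otimes(B\dq P)_+$, where $y$ is a $q$-simplex. This respects the differentials.

Filter both sides by the number of factors from $P[1]$. On the associated graded, $B\dq P$ becomes $B\otimes\Sym(P[1])$. The value on $S$ of $(B\otimes\Sym(P[1]))^{\otimes Y_\bullet}$ is the direct sum, over subsets $I\subset S$ and partitions $\pi$ of $S\setminus I$, of the levelwise tensor products
\[
B^{\otimes Y_\bullet}(I)\otimes\bigotimes_{\beta\in\pi}\bigl(\widetilde\Lambda[Y_\bullet]\otimes P[1](\beta)\bigr).
\]
The source splits in the same way, with each simplicial factor replaced by its normalized complex. On each summand our map is the iterated shuffle map, which is a quasi-isomorphism by the Eilenberg--Zilber theorem.
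\end{proof}

\begin{prop}\label{prop:tower}
For every $k$ we have $(\int_XB)^{(k)}\simeq\int_XB^{(k)}$.
\end{prop}
\begin{proof}
Assume this for $k$, and put $D=B^{(k)}$. In weight $k$, each term of~\eqref{eq:loday} with $f$ nonconstant has a tensor factor $D(\beta)$ with $0<|\beta|<k$, and this factor is acyclic. Hence $C\otimes D_k\to(\int_XD)_k$ is a quasi-isomorphism. Using Lemma~\ref{lem:commute}, we get
\[
\Bigl(\int_XB\Bigr)^{(k+1)}\simeq\Bigl(\int_XD\Bigr)\dq\Bigl(\int_XD\Bigr)_k\simeq\Bigl(\int_XD\Bigr)\dq(C\otimes D_k)\simeq\int_XB^{(k+1)}.\qedhere
\]
\end{proof}

\subsection{Self-similarity}

\begin{thm}\label{thm:self}
For $k\geq n\geq2$ there is an equivalence of ordered algebras
\[
\A_n^{(k)}\simeq\A_2\circ U^{(k)},
\]
equivariant if $\Q\subset\Lambda$. A class in $H^j(F_\pi(X))$, with labels $u_\beta\in U^{(k)}(\beta)$, has degree $j+\sum_\beta|u_\beta|$.
\end{thm}
\begin{proof}
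By Lemma~\ref{lem:examples} and Propositions~\ref{prop:tower} and~\ref{prop:labels},
\[
\A_n^{(k)}\simeq\int_XB_n^{(k)}\simeq\int_X(\Lambda\oplus U^{(k)})\cong\A_2\circ U^{(k)}.
\]
If $u_\beta$ has homological degree $h_\beta$, the class has homological degree $d|\pi|-j+\sum h_\beta$. Subtracting this from $d\sum|\beta|$ gives the formula.
\end{proof}

Take $n=k=2$. A label of weight $w\geq2$ has offset $(d-1)(w-1)\geq(d-1)w/2$. Therefore
\begin{equation}\label{eq:half}
\A_2^{(2)}(S)\text{ is equivalent to a finite complex in degrees}\geq(d-1)|S|/2.
\end{equation}

\begin{rmk}
For $X=\R^d$, the total rank of $H^*(F_m(X))$ is $m!$. By Proposition~\ref{prop:labels}(d), the total ranks for $\A_2^{(k)}$ then have exponential generating function $\exp(\sum_{j\geq k}z^j/j)$. They count permutations with no cycle shorter than $k$, as the classical description of this cohomology predicts.
\end{rmk}

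\begin{rmk}
If $n>d$, then $\delta\leq0$, and $\A_n^{(2)}$ has no cohomology in weight $m$ below degree $(d-1)m$. If $n\leq d$, the slopes $\sigma_k/k$ increase towards the \emph{critical slope} $d-1$. This is why we assume $n\leq d$ from now on.
\end{rmk}

\section{Representation stability}\label{sec:stab}

We call $X$ \emph{irreducible} if $H^0(X;\mathbb F)$ is one-dimensional for every field $\mathbb F$ that is a $\Lambda$-algebra. Connected oriented $d$-manifolds and irreducible complex varieties of real dimension $d$ are examples. Over a principal ideal domain, $C$ is a direct sum of copies of $\Lambda$ and of two-term complexes $\Lambda\to\Lambda$. So if $X$ is irreducible, then $C$ has a quasi-isomorphic subcomplex
\[
\Lambda x\oplus C',
\]
where $x$ is a cycle of degree zero and $C'$ is a finite complex in degrees $\geq1$. Multiplication by $x$ makes each $H^c(\A_2)$ an $\FI$-module. Put $a=2$ if $d=2$, and $a=1$ if $d\geq3$.

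\subsection{Order one}\label{subsec:one}

\begin{prop}\label{prop:one}
Let $X$ be irreducible.
\begin{enumerate}
\item[(a)] If $Y$ is connected, then $H^c(\A_2)$ is a free $\Sym(x)$-module generated in weights $\leq ac$.
\item[(b)] If $X$ is compact and connected, then $H^c(\A_2)$ is generated in weights $\leq2ac$ and presented in weights $\leq2ac+1$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) We have $(\A_2\dq x)\dq C'\simeq\A_2^{(2)}$. By Lemma~\ref{lem:cells}, $\A_2\dq x$ is filtered, up to quasi-isomorphism, with associated graded $\Sym(C')\otimes\A_2^{(2)}$. The first factor lies in degrees $\geq m$ in weight $m$, and the second satisfies~\eqref{eq:half}. Hence $H^c(\A_2\dq x)$ vanishes above weight $ac$.

Put $H=H^*(\A_2)$. If $H$ is free, the spectral sequence $\Tor^x_*(H)\Rightarrow H^*(\A_2\dq x)$ collapses and identifies $H/xH$ with $H^*(\A_2\dq x)$. So it remains to prove freeness. We do this by a Hopf module argument in the style of~\cite{MM}.

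For a pointed complex $Z$, write $Z_S=Z^{\wedge S}/\Delta_2$. The algebra $S\mapsto\widetilde H_*(Z_S)$ is a homotopy functor of $Z$. Let $W$ be a wedge of $d$-spheres, one for each $d$-cell of $Y$, and pinch off a small sphere in each $d$-cell. Since $Y$ is connected, we obtain a pointed map $Y\to Y\vee W$. Its first component is homotopic to the identity, and its second induces the inclusion $H_d(Y)\subset C_d=H_d(W)$. This inclusion is split, so there is a cohomology class $\theta$ of dimension $d$ on $W$ with $\theta(x)=1$.

The space $W\setminus\{*\}$ is a disjoint union of copies of $\R^d$, and $d\geq2$. So removing diagonals from a power of it changes neither the set of components nor the top compactly supported cohomology. Hence $\theta^{\times J}$ is the pullback of a unique top-dimensional class $\theta_J$ on $W_J$. For the same reason, $\theta_{J\sqcup J'}$ pulls back to $\theta_J\times\theta_{J'}$ on $W_J\wedge W_{J'}$.

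There is a decomposition $(Y\vee W)_S=\bigvee_{S=I\sqcup J}Y_I\wedge W_J$, compatible with products. Pinching and then taking slant products with the $\theta_J$ therefore gives an algebra map
\[
\psi:H\to H\otimes\Sym(x),\qquad\psi(x)=x\otimes1+1\otimes x,
\]
whose component with $J=\emptyset$ is the identity. The composite $H\to(H/xH)\otimes\Sym(x)$ is $\Sym(x)$-linear and is an isomorphism on $\Tor_0^x$. It is surjective by induction on the weight. Its target has $\Tor_1^x=0$, so its kernel has $\Tor_0^x=0$ and vanishes. Thus $H$ is free.

(b) Here $|Y|$ is $X$ with a disjoint base point. Choose a vertex $p$ of $X$, and let $Y'$ be $X$ with base point $p$. Part (a) applies to $Y'$. Write $\A'$ for its algebra and $H'^c=H^c(\A')$.

The surjection $\A_2\to\A'$ has kernel spanned by the simplices with exactly one coordinate at $p$. As a module this kernel is $p\otimes\A'$, where $p$ has weight one and degree $d$. We get an exact sequence of $\FI$-modules
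\[
H'^{\,c-1}\xrightarrow{\ \phi_0\ }p\otimes H'^{\,c-d}\longrightarrow H^c(\A_2)\longrightarrow H'^{\,c}\xrightarrow{\ \phi_1\ }p\otimes H'^{\,c+1-d}.
\]
Put $g=ac$. The four outer terms are free and generated in weights $\leq g$. The last is generated in weights $\leq 1+a(c+1-d)\leq g-1$. In particular, the cokernel of $\phi_0$ is presented in weights $\leq g$.

Let $N$ be the cokernel of $\phi_1$. It has $\Tor_0^x$ in weights $\leq g-1$ and $\Tor_1^x$ in weights $\leq g$. By (F1), $\Tor_2^x(N)$ and $\Tor_3^x(N)$ lie in weights $\leq2g$ and $\leq2g+1$. Dimension shifting gives an exact sequence and an isomorphism
\[
0\to\Tor_2^x(N)\to\Tor_0^x(\ker\phi_1)\to\Tor_0^x(H'^{\,c}),\qquad\Tor_1^x(\ker\phi_1)\cong\Tor_3^x(N).
\]
So $\ker\phi_1$ is generated in weights $\leq2g$ and presented in weights $\leq2g+1$. The same bounds hold for $H^c(\A_2)$, which is an extension of $\ker\phi_1$ by the cokernel of $\phi_0$.
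\end{proof}

\subsection{All orders}
Fix $2\leq n\leq d$ and $k\geq n$, so that $\delta\geq1$. Define
\[
E_k=H^{\sigma_k}(\A_n^{(k)})_k,\qquad \mathcal W_i=\bigoplus_{kc-\sigma_km=i}H^c(\A_n^{(k)})_m.
\]
Each $\mathcal W_i$ is a module over the twisted commutative algebra $\Sym(E_k)$. Let $L$ be the part of $U^{(k)}_k$ with offset $\sigma_k$. Theorem~\ref{thm:self} gives $E_k\cong H^0(X)\otimes L$. By Proposition~\ref{prop:labels}, $L$ has rank $(k-1)!$ if $n=2$, and rank $\binom{k-1}{n-1}$ if $n>2$.

\begin{thm}\label{thm:main}
Let $X$ be connected and irreducible. Put $\rho=\max(a,(k+1)/\delta)$ if $X$ is not compact, and $\rho=\max(2a,(k+1)/\delta)$ if it is.
\begin{enumerate}
\item[(a)] $\mathcal W_i=0$ for $i<0$. For $i\geq0$, the module $\mathcal W_i$ is finitely generated. It is generated in weights $\leq\rho i$ and presented in weights $\leq\rho i+k$.
\item[(b)] If $X$ is not compact, $\mathcal W_i$ is free as an ordered module, and equivariantly so if $\Q\subset\Lambda$.
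\item[(c)] For every $r\geq0$, the module $\mathcal W_{\delta r}$ needs a generator of weight $(k+1)r$. So the range of generation is optimal whenever $\rho=(k+1)/\delta$, and in particular for all large $k$.
\item[(d)] If $\Lambda$ is a field and $\lambda=\rk L/k!$, there are polynomials $p_i$ and $q_i$ with
\[
\sum_m\dim\mathcal W_i(m)\frac{z^m}{m!}=p_i(z)e^{\lambda z^k}+q_i(z).
\]
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:self}, we may replace $H^*(\A_n^{(k)})$ by $H\circ U$, where $H=H^*(\A_2)$ and $U=U^{(k)}$. Then $E_k=x\otimes L$. Write $U=L\oplus U'$ according to weight and offset, and choose a homogeneous basis of $U$.

For a label $u$ of weight $w$, put $\epsilon(u)=k|u|-\sigma_kw$. The summand $H^j(F_\pi(X))$ with labels $u_\beta$ lies in $\mathcal W_i$ for
\begin{equation}\label{eq:line}
i=kj+\sum_\beta\epsilon(u_\beta).
\end{equation}
We estimate $\epsilon$ in three cases.
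\begin{itemize}
\item If $u\in L$, then $\epsilon(u)=0$.
\item If $u\in U'$ has weight $w=k$, then $|u|>\sigma_k$, so $\epsilon(u)\geq w$.
\item If $w>k$, then $\epsilon(u)\geq k\sigma_w-\sigma_kw=\delta(w-k)\geq\delta w/(k+1)$.
\end{itemize}
Thus $w\leq\rho\,\epsilon(u)$ for every label in $U'$. In particular, $\mathcal W_i=0$ for $i<0$.

Multiplication by $x\otimes u$ adds one point, labelled by $u$, and acts on $H$ as multiplication by $x$. So the Koszul complex $(H\circ U)\dq E_k$, evaluated on $S$, splits as a direct sum over the labelled partitions $\pi$ of $S$ and the degrees $j$. Write $\pi=\pi_L\sqcup\pi'$, where $\pi_L$ consists of the blocks labelled in $L$. The corresponding summand is, up to a shift of grading, the Koszul complex of the $\FI$-module
\[
T\longmapsto H^j(F_{T\sqcup\pi'}(X)),
\]
evaluated at $T=\pi_L$. This module is a shift of $H^j(\A_2)$.

If $X$ is not compact, then $Y$ is connected. Put $a'=a$ in that case, and $a'=2a$ if $X$ is compact. By Proposition~\ref{prop:one} and \S\ref{subsec:FI}, our summand contributes to $\Tor_0^{E_k}$ only if $|\pi_L|\leq a'j$. When it does,
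\[
|S|=k|\pi_L|+\sum_{\beta\in\pi'}|\beta|\leq a'kj+\rho\sum_{\beta\in\pi'}\epsilon(u_\beta)\leq\rho i.
\]
It contributes to $\Tor_1^{E_k}$ only if $|\pi_L|\leq a'j+1$, which gives $|S|\leq\rho i+k$. Each weight of $\mathcal W_i$ is finitely generated over $\Lambda$, so (a) follows.

For (b), write $H\cong\Sym(x)\otimes G$. Since $-\circ U$ is symmetric monoidal,
\[
H\circ U\cong\Sym(x\otimes L)\otimes\Sym(x\otimes U')\otimes(G\circ U).
\]
This isomorphism respects the index $i$.

For (c), take $j=0$ and $r$ blocks of size $k+1$, with labels of offset $\sigma_{k+1}$. Such labels exist by Proposition~\ref{prop:labels}(b). The summand is nonzero by~\eqref{eq:top} and lies in $\mathcal W_{\delta r}$ by~\eqref{eq:line}. It survives in $\Tor_0^{E_k}$ because $\pi_L$ is empty.

For (d), note that \eqref{eq:line} leaves finitely many choices for $j$ and for the multiset of labels in $U'$. A choice with $r$ such labels contributes a monomial times
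\[
\sum_t\dim H^j(F_{t+r}(X))\frac{(\lambda z^k)^t}{t!}.
\]
By Proposition~\ref{prop:one} and (F2), this series has the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Here $d=n=2$, so $\delta=1$ and $\sigma_k=k-1$. The hypothesis on $k$ gives $\rho=k+1$. With $i=kc-(k-1)m$, the conditions $i<0$ and $m>\rho i$ are the two stated inequalities. The second slope is optimal by Theorem~\ref{thm:main}(c). The first is optimal by~\eqref{eq:top}, applied to summands whose labels all lie in $L$.
\end{proof}

\subsection{The intermediate stages}
Now let $\Lambda$ be a field and let $X$ be arbitrary. We keep $2\leq n\leq d$ and $k\geq n$. For $e\geq0$, let $\tau\subset(\A_n^{(k)})_k$ be the truncation subcomplex that carries the cohomology of degree less than $\sigma_k+e$. Define
\[
\A_n^{(k,e)}=\A_n^{(k)}\dq\tau,\qquad E_{k,e}=H^{\sigma_k+e}(\A_n^{(k,e)})_k,\qquad\mathcal W_{i,e}=\bigoplus_{kc-(\sigma_k+e)m=i}H^c(\A_n^{(k,e)})_m.
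\]
Each $\mathcal W_{i,e}$ is a module over $\Sym(E_{k,e})$, and $e=0$ gives the modules of the previous subsection.

\begin{thm}\label{thm:stages}
If $(k+1)e<\delta$, then every $\mathcal W_{i,e}$ is finitely generated. If $\delta/(k+1)\leq e<\delta$ and $H^0(X)\neq0$, then $\mathcal W_{0,e}$ is not finitely generated.
\end{thm}
\begin{proof}
We first regard each cluster as a single coloured point. Choose a homogeneous basis of each $U^{(k)}(w)$ and call its elements \emph{colours}. A colour $\alpha$ has a weight $w_\alpha$ and an offset $|\alpha|$, and it spans a graded line $\Lambda\alpha$. A \emph{coloured species} is a functor on finite sets equipped with a colouring. The constructions of \S\ref{sec:prelim}, including Lemma~\ref{lem:cells}, apply to these, with the number of points as the weight.

There are two exact symmetric monoidal functors, from species to coloured species and from coloured species to ordered species:
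\[
\widetilde M(T,\alpha)=M(T)\otimes\bigotimes_{t\in T}\Lambda\alpha(t),\qquad N^\natural(S)=\bigoplus_{(\pi,\alpha)}N(\pi,\alpha).
\]
The second sum runs over the partitions of $S$ in which each block $\beta$ has a colour of weight $|\beta|$. Their composite is $-\circ U^{(k)}$.

We give a coloured class the degree $c$, the total weight $m$ and the \emph{index} $i=kc-(\sigma_k+e)m$ of its images under $\natural$. A class of degree $j$ in $M(T)$, coloured by $\alpha$, then has index $kj+\sum_t\epsilon_{\alpha(t)}$, where
\[
\epsilon_\alpha=k|\alpha|-(\sigma_k+e)w_\alpha\geq\delta(w_\alpha-k)-ew_\alpha.
\]
Equality holds when $|\alpha|=\sigma_{w_\alpha}$.

Choose cycles representing a basis of $H^*(X)$ and colour them in all possible ways. Split their span as $Q'\oplus Q$, where $Q'$ is spanned by those with a colour of weight $k$ and with degree less than $\sigma_k+e$. Put $D=\widetilde{\A_2}\dq Q'$. By Theorem~\ref{thm:self} and the definition of $\A_2^{(2)}$,
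\[
\A_n^{(k,e)}\simeq D^\natural,\qquad D\dq Q\simeq\widetilde{\A_2^{(2)}}.
\]
Let $E\subset Q$ be the part with a colour of weight $k$ and with degree $\sigma_k+e$, so that $E^\natural\cong E_{k,e}$.

Suppose that $(k+1)e<\delta$. For a colour of weight $w>k$, the inequality $w\leq(k+1)(w-k)$ gives
\[
\epsilon_\alpha\geq(\delta-(k+1)e)(w-k)>0.
\]
For a colour of weight $k$ we have $\epsilon_\alpha\geq-ke$. Only finitely many colours have $\epsilon_\alpha$ below a given bound. We draw two conclusions.

First, $E$ has index zero. Its homogeneous complement $Q''$ in $Q$ has positive index, and is finite-dimensional in each index.

Second, by~\eqref{eq:half}, each point of a class in $H^*(D\dq Q)$ contributes at least $k(d-1)/2+\epsilon_\alpha$ to its index. This is positive because $e<\delta/(k+1)\leq(d-1)/2$. So $H^*(D\dq Q)$ has nonnegative index, and each index involves only finitely many coloured sets up to isomorphism.

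It follows that the part of index $i$ of
\[
\Sym(Q)\otimes H^*(D\dq Q)=\Sym(E)\otimes\Sym(Q'')\otimes H^*(D\dq Q)
\]
is a finitely generated $\Sym(E)$-module. By Lemma~\ref{lem:cells}, the part of index $i$ of $H^*(D)$ has a finite filtration by submodules whose graded pieces are subquotients of this module.

Summing over all colourings turns a coloured species into a species, and it turns $E$ into a finite-dimensional space in weight one and a single homological degree. So (F3) applies, and the part of index $i$ of $H^*(D)$ is generated by classes on finitely many coloured sets. After applying $\natural$, we find that $\mathcal W_{i,e}$ is generated in bounded weight. It is finite-dimensional in each weight, hence finitely generated.

Now suppose that $\delta/(k+1)\leq e<\delta$. For each $w>k$, choose a colour of weight $w$ and offset $\sigma_w$. It has $\epsilon=(\delta-e)w-\delta k$. This is at most zero for $w=k+1$ and positive for large $w$. So there are arbitrarily large coloured sets $(T,\alpha)$ with $\sum_t\epsilon_{\alpha(t)}=0$ and no colour of weight $k$. On such a set, $D$ agrees with $\widetilde{\A_2}$, and~\eqref{eq:top} supplies a nonzero class of index zero. This class is indecomposable, since $E$ only adds points with colours of weight $k$. Hence $\mathcal W_{0,e}$ has generators in unbounded weight.
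\end{proof}

\begin{rmk}
Theorem~\ref{thm:stages} gives no range. For a single operator, bounds on derived indecomposables alone yield ranges~\cite{GL}, but this fails for two. Let $\Lambda=\Q$ and $R=\Sym(V\oplus V)$. Taking coinvariants under the symmetric groups is exact and turns $R$ into $\Q[y,z]$. The bidiagonal $N\times(N+1)$ matrix with entries $y$ and $z$ defines a map $(R\otimes V)^{N+1}\to R^N$ of free modules generated in weights $\leq1$. On coinvariants its kernel is generated in weight $N+1$, so the kernel itself needs a generator of that weight. Ranges for $e>0$ must therefore use more than the weights of the derived indecomposables.
\end{rmk}

\end{document}
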